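\documentclass{article}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\dl}{\mathrm{d}}
\newcommand{\Vm}[1]{\mathbf{V}^{#1}_{\!M}}

\title{Weighted Power Fr\'echet Means in Hadamard Spaces:\\ A Short Proof of a Two-Term Risk Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

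\begin{abstract}
We give a short proof of Sch\"otz's $L^\alpha$ risk bound for weighted $\alpha$-Fr\'echet means in Hadamard spaces, $1<\alpha\leq2$.
The hypotheses are unchanged: the sample is countable and independent, the weights and laws are arbitrary, and the population mixture is only assumed to have a moment of order $\alpha-1$.
The conclusion is stronger, because one of the three terms of the original bound disappears and the constants are explicit.
We add a quadratic penalty to the objective and follow its minimum while the observations are inserted one at a time; each step is a completion of the square.
One moment inequality for a real-valued sum handles the samples for which this penalty is too large.
The two geometric inequalities that we need are derived from textbook facts.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

The variance of an average of independent random vectors can be computed one observation at a time: each new summand is centered given the previous ones, so only its square contributes.
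A Fr\'echet mean in a metric space is not a sum, but the function that it minimizes is.
We show that the one-step computation still works for the minimum value of this function, and that it leads quickly to a risk bound for power Fr\'echet means.

Let $(\cQ,d)$ be a Hadamard space and $\alpha\in(1,2]$, and put $\phi:=(2-\alpha)/(\alpha-1)$.
The $\alpha$-Fr\'echet mean of a law $\nu$ minimizes $q\mapsto\int(d(y,q)^\alpha-d(y,o)^\alpha)\,\dl\nu(y)$, where $o\in\cQ$ is arbitrary.
Take independent observations $Y_i\sim\mu_i$, $i\in\N$, and weights $w_i\geq0$ that sum to one.
We compare the mean $\hat m$ of $\sum_iw_i\delta_{Y_i}$ with the mean $\bar m$ of $\sum_iw_i\mu_i$, assuming that the latter measure has a finite $(\alpha-1)$-moment.
With $Y_i'$ an independent copy of $Y_i$, let
\[
 \sigma:=\sum_iw_i\,\E\big[d(Y_i,\bar m)^{\alpha-1}\big],
 \qquad
 \Sigma_s:=\frac12\sum_iw_i^{s/(\alpha-1)}\,\E\big[d(Y_i,Y_i')^s\big].
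\]
The main statistical result of Sch\"otz \cite[Theorem 5.1]{Sch26c} is that, for a constant $c_\alpha$ depending only on $\alpha$,
\begin{equation}\label{eq:three}
 \E\big[d(\bar m,\hat m)^\alpha\big]^{1/\alpha}
 \leq c_\alpha\Big(\sigma^\phi\,\Sigma_{2\alpha-2}^{1/2}
 +\sigma^{\phi/2}\,\Sigma_\alpha^{1/2}
 +\Sigma_\alpha^{1/\alpha}\Big).
\end{equation}

This note makes three contributions.
\begin{enumerate}[label=(\alph*)]
 \item We prove \eqref{eq:three} from two elementary probabilistic estimates.
 The first bounds the expected minimum of the empirical objective plus a quadratic penalty (Proposition \ref{prp:penalty}).
 The second bounds the amount by which the empirical version of $\sigma$ exceeds a fixed multiple of $\sigma$ (Proposition \ref{prp:overshoot}).
 Each estimate gives one term of the final bound directly.

 \item The middle term of \eqref{eq:three} turns out to be unnecessary.
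 Under the same hypotheses, Theorem \ref{thm:main} gives
 \begin{equation}\label{eq:two}
  \E\big[d(\bar m,\hat m)^\alpha\big]^{1/\alpha}
  \leq c_\alpha\Big(\sigma^\phi\,\Sigma_{2\alpha-2}^{1/2}+\Sigma_\alpha^{1/\alpha}\Big)
 \end{equation}
 with an explicit $c_\alpha$.
 For $\alpha<2$ this improves \eqref{eq:three} by more than a constant factor (Remark \ref{rem:terms}).

 \item We use no earlier result on power Fr\'echet means.
 The required quadruple and convexity inequalities for $d^\alpha$ are proved in Appendix \ref{app:tools}, each by differentiating along a geodesic.
\end{enumerate}

\textbf{Related work.}
The closest work is \cite{Sch26c}, together with its predecessor \cite{Sch26a} for identically distributed observations with equal weights.
Both rest on algorithmic stability \cite{BE02,SSSS10}, which was applied to quadratic Fr\'echet means by Escande \cite{Esc24} and by Brunel and Serres \cite{BS26}: one observation is resampled, and the resulting displacement of $\hat m$ is estimated.
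For $\alpha<2$, that displacement involves a random modulus of convexity which depends on the resampled observation.
The proof of \eqref{eq:three} therefore needs a contraction inequality in a transport cost, a leave-one-out inequality, fluctuation bounds for the modulus, interpolation and absorption inequalities for the $\Sigma_s$, and a conversion between two losses \cite[Lemmas B.3, C.2, C.4--C.6, and Proposition D.4]{Sch26c}.
It also treats $\alpha<4/3$ separately and ends with a continuity argument for truncated samples.
Our proof never compares two empirical means, and these steps do not arise in it.
Rico and Sch\"otz \cite{RiS26} extend the stability method to dependent samples with equal weights.
Boukhateb, Brunel, and Stromme \cite{BBS26} avoid it by a tangent-cone argument, for quadratic means.

\emph{Sources of the ideas.}
The one-step inequality in Proposition \ref{prp:penalty} is a metric version of the duality between strong convexity and smoothness that drives potential arguments in online learning; see Kakade, Shalev-Shwartz, and Tewari \cite{KST12} and, for the link to martingale inequalities, Rakhlin and Sridharan \cite{RaS17}.
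Exchanging summands one at a time is Lindeberg's device, and suprema with a quadratic penalty appear in the offset complexities of \cite{LRS15}.
Proposition \ref{prp:overshoot} follows the classical proof of Rosenthal's inequality for nonnegative summands \cite{Ros70}, with a shifted test function.

The geometric statements are known.
Our quadruple inequality is a special case of \cite{Sch24}; the sharp constant is in \cite[Theorem 3]{Sch19}, and a stronger comparison is in \cite{Sch26b}.
Our convexity inequality is a pointwise form of the variance inequality in \cite[Theorem 5.4]{Sch25}, and Lemma \ref{lmm:mean} has counterparts in \cite{Sch26a} and \cite[Appendix B.1]{Sch26c}.

\textbf{Outline.}
Section \ref{sec:prelim} fixes the notation and lists the facts that we quote.
Section \ref{sec:main} states the geometric tools and the risk bound.
The geometric proofs are in Appendix \ref{app:tools} and the probabilistic proofs in Appendix \ref{app:proofs}.

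\section{General Preliminaries}\label{sec:prelim}

\textbf{Notation.}
We fix $\alpha\in(1,2]$ and abbreviate
\[
 \beta:=\alpha-1\in(0,1],\qquad
 \phi:=\frac{2-\alpha}{\beta}\geq0,\qquad
 \tau:=\frac{\alpha}{\beta}=2+\phi.
\]
We write $x_+:=\max\{x,0\}$ and agree that $0^0=1$ and $0\cdot\infty=0$.
\begin{center}
\begin{tabular}{ll}
\toprule
$F_\nu$, $m_\alpha(\nu)$ & objective and mean of a law $\nu$; Section \ref{ssec:mean}\\
$\bar\mu$, $\hat\mu$, $\bar m$, $\hat m$ & the two mixtures and their means; Section \ref{ssec:bound}\\
$\sigma$, $\hat\sigma$ & $\beta$-moments of $\bar\mu$ and $\hat\mu$ about $\bar m$; \eqref{eq:moments}\\
$\Sigma_s$ & weighted pairwise moment; \eqref{eq:moments}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Geometry}\label{ssec:geometry}

Throughout, $(\cQ,d)$ is a Hadamard space, that is, a complete $\mathsf{CAT}(0)$ space.
Geodesics have constant speed, and a function is convex if it is convex along all of them.
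We rely on three standard facts.
\begin{enumerate}[label=(H\arabic*)]
 \item\label{H:comp} \emph{Triangle comparison.}
 For every $y\in\cQ$ and every geodesic $\gamma\colon[0,1]\to\cQ$, there is an affine curve $c\colon[0,1]\to\R^2$ of speed $d(\gamma_0,\gamma_1)$ such that $d(y,\gamma_t)\leq|c_t|$, with equality at $t=0$ and $t=1$.
 This is the $\mathsf{CAT}(0)$ condition, with the comparison point of $y$ placed at the origin \cite[Chapter II.1]{BH99}.
 \item\label{H:resh} \emph{Reshetnyak's inequality.}
 For all $y,z\in\cQ$, the function $q\mapsto d(y,q)^2-d(z,q)^2$ is Lipschitz with constant $2d(y,z)$ \cite[Proposition 2.4]{Stu03}.
 \item\label{H:min} \emph{Existence of minimizers.}
 A continuous convex function on a Hadamard space attains its infimum if its sublevel sets are bounded \cite[Section 2.2]{Bac14}.
\end{enumerate}
For measurability only, we also use that midpoints depend continuously on their endpoints, and that the projection onto a closed convex set is $1$-Lipschitz \cite[Propositions II.2.2 and II.2.4]{BH99}.

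\subsection{Means and Moments}\label{ssec:mean}

We consider only Borel probability measures that are carried by a separable subset of $\cQ$.
Those with $\int d(y,o)^\beta\,\dl\nu(y)<\infty$ form the class $\cP^\beta(\cQ)$, which does not depend on $o\in\cQ$.
For $\nu\in\cP^\beta(\cQ)$ and a reference point $o$, put
\[
 F_\nu(q):=\int\big(d(y,q)^\alpha-d(y,o)^\alpha\big)\,\dl\nu(y).
\]
Lemma \ref{lmm:mean} shows that $F_\nu$ is finite and has exactly one minimizer, the \emph{$\alpha$-Fr\'echet mean} $m_\alpha(\nu)$.
A change of $o$ shifts $F_\nu$ by a constant and does not affect the mean.
For a random point $Y$ with an independent copy $Y'$, the \emph{metric $s$-variance} is $\Vm{s}[Y]:=\frac12\E[d(Y,Y')^s]\in[0,\infty]$.

\section{Power Fr\'echet Means in Hadamard Spaces}\label{sec:main}

\subsection{Preliminaries}\label{ssec:tools}

The two lemmas of this subsection are deterministic and are proved in Appendix \ref{app:tools}.

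\begin{lemma}[Quadruple inequality and strong convexity]\label{lmm:geometry}
 For all $y,z\in\cQ$,
 \begin{equation}\tag{QI}\label{QI}
  q\mapsto d(y,q)^\alpha-d(z,q)^\alpha
  \quad\text{is Lipschitz with constant }2\alpha\,d(y,z)^\beta.
 \end{equation}
 If $\gamma\colon[0,1]\to\cQ$ is a geodesic of length $L>0$, then, for all $y\in\cQ$ and $t\in[0,1]$,
 \begin{equation}\tag{SC}\label{SC}
  d(y,\gamma_t)^\alpha
  \leq(1-t)\,d(y,\gamma_0)^\alpha+t\,d(y,\gamma_1)^\alpha
  -\frac{\alpha\beta}2\,t(1-t)\,L^2\big(d(y,\gamma_0)+L\big)^{\alpha-2}.
 \end{equation}
\end{lemma}

\begin{lemma}[Location and depth of the minimum]\label{lmm:mean}
 Let $\nu\in\cP^\beta(\cQ)$, $o\in\cQ$, and $s:=\int d(y,o)^\beta\,\dl\nu(y)$.
 Then $F_\nu$ is finite, continuous, and convex, its sublevel sets are bounded, and it has a unique minimizer $m$.
 Moreover,
 \begin{enumerate}[label=(\roman*)]
  \item $d(o,m)^\beta\leq4s$;
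  \item $F_\nu(m)\leq-\frac{\alpha\beta}2\,(5b)^{-\phi}\,d(o,m)^2$ for every $b>0$ with $b\geq s$.
 \end{enumerate}
\end{lemma}

\subsection{The Weighted-Sample Bound}\label{ssec:bound}

Let $Y_i\sim\mu_i$, $i\in\N$, be independent, and let $w_i\geq0$ be deterministic with $\sum_iw_i=1$.
Put $\bar\mu:=\sum_iw_i\mu_i$ and $\hat\mu:=\sum_iw_i\delta_{Y_i}$.
Our only moment assumption is $\bar\mu\in\cP^\beta(\cQ)$.
Let $\bar m:=m_\alpha(\bar\mu)$ and
\begin{equation}\label{eq:moments}
 \hat\sigma:=\sum_iw_i\,d(Y_i,\bar m)^\beta,\qquad
 \sigma:=\E[\hat\sigma]<\infty,\qquad
 \Sigma_s:=\sum_iw_i^{s/\beta}\,\Vm{s}[Y_i].
\end{equation}
Since $\hat\sigma<\infty$ almost surely, $\hat m:=m_\alpha(\hat\mu)$ is almost surely defined.

\begin{theorem}[Two-term weighted-sample bound]\label{thm:main}
 Under these assumptions,
 \begin{equation}\label{eq:main}
  \E\big[d(\bar m,\hat m)^\alpha\big]^{1/\alpha}
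  \leq\frac6\beta\,\big(5\cdot2^\tau\big)^\phi\;\sigma^\phi\,\Sigma_{2\beta}^{1/2}
  +16^{1/\beta}\;\Sigma_\alpha^{1/\alpha}.
 \end{equation}
 In particular, \eqref{eq:two} and \eqref{eq:three} hold with a constant $c_\alpha$ that is bounded on compact subsets of $(1,2]$.
\end{theorem}

The proof, in Appendix \ref{app:proofs}, distinguishes two events.
If $\hat\sigma\leq2^\tau\sigma$, then Lemma \ref{lmm:mean}\,(ii) shows that the empirical objective at $\hat m$ lies below its value at $\bar m$ by a deterministic multiple of $d(\bar m,\hat m)^2$.
Half of this gain survives a suitable quadratic penalty, so a bound on the penalized minimum gives the first term.
Otherwise, Lemma \ref{lmm:mean}\,(i) reduces the problem to the upper tail of the real-valued sum $\hat\sigma$, which gives the second term.

\begin{corollary}[Equal weights]\label{cor:equal}
 Suppose that $w_1=\dots=w_n=1/n$, and put $\bar V_s:=\frac1n\sum_{i=1}^n\Vm{s}[Y_i]$.
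 Then
 \[
  \E\big[d(\bar m,\hat m)^\alpha\big]^{1/\alpha}
  \leq c_\alpha\Big(\sigma^\phi\,\bar V_{2\beta}^{1/2}\,n^{-1/2}
  +\bar V_\alpha^{1/\alpha}\,n^{-1/(\alpha\beta)}\Big).
 \]
\end{corollary}
This is \eqref{eq:main} with $\Sigma_s=n^{1-s/\beta}\bar V_s$.
For $\alpha<2$, the remainder decays faster than the term of order $n^{-1/(2\beta)}$ in \cite[Corollary 5.2]{Sch26c}.

\begin{remark}[The number of terms]\label{rem:terms}
 Let $\alpha<2$.
 By \cite[Lemma C.7\,(iii)]{Sch26c}, the middle term of \eqref{eq:three} can exceed the sum of the other two by an arbitrarily large factor, so \eqref{eq:two} is a strict improvement.
 The examples given there also show that each of the two outer terms can be of the order of the risk while the other is negligible.
 Hence neither term of \eqref{eq:two} can be removed.
\end{remark}

\begin{remark}[Scope]\label{rem:scope}
 Theorem \ref{thm:main} can replace \eqref{eq:three} in the applications to regression and Dirichlet processes in \cite[Sections 5.3 and 5.4]{Sch26c}.
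 We have not optimized the constants; at $\alpha=2$ the sharp one is given in \cite[Theorem 3.1]{Sch26c}.
 The positive-curvature results of that paper and its auxiliary bound on the excess risk are separate statements and are not treated here.
\end{remark}

\appendix

\section{Tools for Power Fr\'echet Means}\label{app:tools}

\begin{proof}[Proof of Lemma \ref{lmm:geometry}]
 \emph{The quadruple inequality.}
 Put $D:=d(y,z)$.
 Along a unit-speed geodesic segment, let $r$ and $s$ be the distances to $y$ and to $z$.
 Both are $1$-Lipschitz, so $r^\alpha-s^\alpha$ is absolutely continuous, and it suffices to show
 \[
  |r^\beta r'-s^\beta s'|\leq2D^\beta
 \]
 wherever $r$ and $s$ are differentiable.
 At such a point, $|r'|,|s'|\leq1$ and $|r-s|\leq D$, and \ref{H:resh} gives $|rr'-ss'|\leq D$.
 By symmetry, assume $r\geq s$.
 If $r\leq D$, the claim is immediate.
 If $r>D$, write
 \[
  r^\beta r'-s^\beta s'=r^{\beta-1}(rr'-ss')-s'\big(s^\beta-r^{\beta-1}s\big).
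 \]
 Since $0\leq s^\beta-r^{\beta-1}s\leq r^{\beta-1}(r-s)$, each of the two terms is at most $r^{\beta-1}D\leq D^\beta$ in absolute value.

 \emph{Strong convexity.}
 Take $c$ from \ref{H:comp} and put $h(t):=|c_t|^\alpha$.
 This function is continuously differentiable, and it is smooth except for at most one $t$, at which $c_t=0$.
 Everywhere else,
 \[
  h''(t)=\alpha|c_t|^{\alpha-2}\Big(L^2-(2-\alpha)\frac{\langle c_t,c_t'\rangle^2}{|c_t|^2}\Big)
  \geq\alpha\beta L^2\big(d(y,\gamma_0)+L\big)^{\alpha-2}=:k,
 \]
 because $|c_t'|=L$ and $|c_t|\leq d(y,\gamma_0)+L$.
 Thus $h(t)-kt^2/2$ is convex, so that $h(t)\leq(1-t)h(0)+th(1)-\frac k2t(1-t)$.
 Now \eqref{SC} follows from \ref{H:comp}.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lmm:mean}]
 We integrate \eqref{QI} with $z=o$.
 This shows that the integral defining $F_\nu$ converges absolutely and that $F_\nu-d(o,\cdot)^\alpha$ is $2\alpha s$-Lipschitz.
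 As $F_\nu(o)=0$ and $2\alpha\leq4$,
 \begin{equation}\label{eq:coercive}
  F_\nu(q)\geq d(o,q)^\alpha-4s\,d(o,q).
 \end{equation}
 So $F_\nu$ is continuous with bounded sublevel sets, and it is strictly convex by \eqref{SC}.
 By \ref{H:min}, it has a unique minimizer $m$.
 Put $L:=d(o,m)$; both remaining claims are trivial if $L=0$.
 Otherwise, (i) follows from $F_\nu(m)\leq0$ and \eqref{eq:coercive}.

 For (ii), integrate \eqref{SC} along the geodesic $\gamma$ from $o$ to $m$:
 \[
  F_\nu(m)\leq F_\nu(\gamma_t)\leq tF_\nu(m)-\frac{\alpha\beta}2\,t(1-t)\,L^2I,
  \qquad I:=\int\big(d(y,o)+L\big)^{\alpha-2}\,\dl\nu(y).
 \]
 Subtract $tF_\nu(m)$, divide by $1-t$, and let $t\nearrow1$ to get $F_\nu(m)\leq-\frac{\alpha\beta}2L^2I$.
 Finally, $\alpha-2=-\beta\phi$, so subadditivity of $x^\beta$, Jensen's inequality for $x^{-\phi}$, and (i) give
 \[
  I\geq\int\big(d(y,o)^\beta+L^\beta\big)^{-\phi}\,\dl\nu(y)\geq(s+L^\beta)^{-\phi}\geq(5b)^{-\phi}.\qedhere
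 \]
\end{proof}

\section{Proofs of the Statistical Results}\label{app:proofs}

We use the setting of Section \ref{ssec:bound} and take $o=\bar m$ as the reference point of all objectives.
Thus $F_{\bar\mu}\geq0$.
Observations of weight zero may be replaced by the constant $\bar m$, so that every $\mu_i$ lies in $\cP^\beta(\cQ)$.

\textbf{Measurability.}
Let $C$ be the closed convex hull of $\bar m$ and a separable set carrying all $\mu_i$.
It is separable, by continuity of midpoints.
Projection onto $C$ does not increase the distance to any point of $C$, so $\hat m\in C$ by uniqueness.
We may therefore assume that $\cQ=C$.
All infima below can then be taken over countable sets and are measurable.
So is $\hat m$: by \ref{H:min} and uniqueness, it lies in a closed ball $B$ exactly when $\inf_BF_{\hat\mu}=\inf_{\cQ}F_{\hat\mu}$.

\subsection{The Penalized Minimum}

\begin{proposition}[Expected penalized minimum]\label{prp:penalty}
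 For $\lambda>0$, the random variable
 \[
  M:=-\inf_{q\in\cQ}\big(F_{\hat\mu}(q)+\lambda\,d(\bar m,q)^2\big)\geq0
  \qquad\text{satisfies}\qquad
  \E[M]\leq\frac{2\alpha^2}{\lambda}\,\Sigma_{2\beta}.
 \]
\end{proposition}
\begin{proof}
 For $n\geq0$, put
 \[
  \nu_n:=\sum_{i\leq n}w_i\delta_{Y_i}+\sum_{i>n}w_i\mu_i,\qquad
  G_n:=F_{\nu_n}+\lambda\,d(\bar m,\cdot)^2,\qquad
  M_n:=-\inf G_n.
 \]
 Then $M_n\geq0$ because $G_n(\bar m)=0$, and $M_0=0$ because $F_{\bar\mu}\geq0$.
 The increment
 \[
  X_n:=G_n-G_{n-1}=w_n\big(F_{\delta_{Y_n}}-F_{\mu_n}\big)
 \]
 depends only on $Y_n$, and $\E[X_n(q)]=0$ for every $q$.
 By \eqref{QI} and Jensen's inequality, it is Lipschitz with constant
 \[
  K_n:=2\alpha w_n\int d(Y_n,y)^\beta\,\dl\mu_n(y),
  \qquad\text{where}\qquad
  \E[K_n^2]\leq8\alpha^2w_n^2\,\Vm{2\beta}[Y_n].
 \]

 \emph{Step 1 (inserting one observation).}
 Fix the values of $Y_1,\dots,Y_{n-1}$, and let $z$ minimize $G_{n-1}$; it exists by Lemma \ref{lmm:mean} and \ref{H:min}.
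 Convexity of $F_{\nu_{n-1}}$ and \eqref{SC} for the exponent $2$ give, along the geodesic $\gamma$ from $z$ to any $q$,
 \[
  G_{n-1}(z)\leq G_{n-1}(\gamma_t)\leq(1-t)G_{n-1}(z)+tG_{n-1}(q)-\lambda t(1-t)\,d(z,q)^2.
 \]
 Letting $t\searrow0$ after division by $t$ yields $G_{n-1}(q)\geq-M_{n-1}+\lambda\,d(z,q)^2$.
 We add $X_n(q)\geq X_n(z)-K_nd(z,q)$ and complete the square:
 \[
  G_n(q)\geq-M_{n-1}+X_n(z)+\lambda\,d(z,q)^2-K_nd(z,q)
  \geq-M_{n-1}+X_n(z)-\frac{K_n^2}{4\lambda}.
 \]
 Hence $M_n\leq M_{n-1}-X_n(z)+K_n^2/(4\lambda)$.
 The point $z$ does not depend on $Y_n$, so $X_n(z)$ vanishes on integrating over $Y_n$.
 Integrating over $Y_1,\dots,Y_{n-1}$ as well gives
 \[
  \E[M_n]\leq\E[M_{n-1}]+\frac{2\alpha^2}\lambda\,w_n^2\,\Vm{2\beta}[Y_n].
 \]
 By induction, $\E[M_n]\leq2\alpha^2\Sigma_{2\beta}/\lambda$ for every $n$.

 \emph{Step 2 (the infinite sample).}
 On the event $\hat\sigma<\infty$, the series defining $F_{\hat\mu}(q)$ and $F_{\bar\mu}(q)$ converge absolutely for every $q$, so $F_{\nu_n}(q)\to F_{\hat\mu}(q)$.
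 Since $M_n\geq-G_n(q)$ for every $q$, we get $M\leq\liminf_nM_n$, and Fatou's lemma applies.
\end{proof}

\subsection{The Upper Tail of the Empirical Moment}

\begin{proposition}[Excess over a multiple of the mean]\label{prp:overshoot}
 We have $\E\big[(\hat\sigma-2^{1+\phi}\sigma)_+^\tau\big]\leq2^\phi\,\Sigma_\alpha$.
\end{proposition}
\begin{proof}
 We may assume $\Sigma_\alpha<\infty$.
 Put $\xi_i:=d(Y_i,\bar m)^\beta$ and $U_i:=w_i(\xi_i-\E[\xi_i])_+$.
 The $U_i$ are independent and nonnegative, with $\sum_i\E[U_i]\leq\sigma$ and $\hat\sigma\leq\sigma+\sum_iU_i$.
 For $\xi_i':=d(Y_i',\bar m)^\beta$, we have $|\xi_i-\xi_i'|\leq d(Y_i,Y_i')^\beta$.
 Since $\beta\tau=\alpha$, Jensen's inequality and symmetry give
 \[
  \sum_i\E[U_i^\tau]
  \leq\sum_iw_i^\tau\,\E\big[(\xi_i-\xi_i')_+^\tau\big]
  =\frac12\sum_iw_i^\tau\,\E\big[|\xi_i-\xi_i'|^\tau\big]
  \leq\Sigma_\alpha.
 \]

 Let $W:=U_1+\dots+U_n$, $a:=2^\phi\sigma$, and $f(x):=(x-a)_+^{1+\phi}$.
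 Convexity of $x^{1+\phi}$ gives $f(W)\leq2^\phi\big(f(W-U_i)+U_i^{1+\phi}\big)$.
 Since $U_i$ is independent of $W-U_i$ and $f$ is nondecreasing,
 \[
  \E[U_if(W)]\leq2^\phi\,\E[U_i]\,\E[f(W)]+2^\phi\,\E[U_i^\tau].
 \]
 Summing over $i\leq n$ gives $\E[Wf(W)]\leq a\,\E[f(W)]+2^\phi\Sigma_\alpha$.
 All terms are finite because $W\in L^\tau$, and therefore
 \[
  \E\big[(W-a)_+^\tau\big]=\E[(W-a)f(W)]\leq2^\phi\,\Sigma_\alpha.
 \]
 Let $n\to\infty$ by monotone convergence, and note that $\hat\sigma-2^{1+\phi}\sigma\leq\sum_iU_i-a$.
\end{proof}

\subsection{Proof of the Weighted-Sample Bound}

\begin{proof}[Proof of Theorem \ref{thm:main}]
 If $\sigma=0$, then $\hat m=\bar m$ almost surely.
 Otherwise put
 \[
  L:=d(\bar m,\hat m),\qquad b:=2^\tau\sigma,\qquad A:=\{\hat\sigma\leq b\}.
 \]
 We apply Lemma \ref{lmm:mean} with $\nu=\hat\mu$ and $o=\bar m$, so that $s=\hat\sigma$.

 \emph{Step 1 (the event $A$).}
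 Choose $\lambda:=\frac{\alpha\beta}4(5b)^{-\phi}$.
 On $A$, part (ii) of the lemma gives $F_{\hat\mu}(\hat m)\leq-2\lambda L^2$, and hence $M\geq\lambda L^2$.
 By Proposition \ref{prp:penalty},
 \begin{equation}\label{eq:good}
  \E\big[L^2\ind_A\big]\leq\frac{2\alpha^2}{\lambda^2}\,\Sigma_{2\beta}
  =\frac{32}{\beta^2}\,(5b)^{2\phi}\,\Sigma_{2\beta}.
 \end{equation}

 \emph{Step 2 (its complement).}
 If $\hat\sigma>b$, part (i) gives $L^\beta\leq4\hat\sigma\leq8(\hat\sigma-b/2)$.
 Since $b/2=2^{1+\phi}\sigma$ and $L^\alpha=(L^\beta)^\tau$, Proposition \ref{prp:overshoot} yields
 \begin{equation}\label{eq:bad}
  \E\big[L^\alpha\ind_{A^c}\big]\leq8^\tau2^\phi\,\Sigma_\alpha\leq16^\tau\,\Sigma_\alpha.
 \end{equation}

 Finally, $\alpha\leq2$ and Minkowski's inequality give
 \[
  \E[L^\alpha]^{1/\alpha}\leq\E\big[L^2\ind_A\big]^{1/2}+\E\big[L^\alpha\ind_{A^c}\big]^{1/\alpha}.
 \]
 Inserting \eqref{eq:good} and \eqref{eq:bad}, with $\sqrt{32}\leq6$ and $\tau/\alpha=1/\beta$, proves \eqref{eq:main}.
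\end{proof}

\end{document}
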